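\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\title{The Spectral Correspondence for Almost-Complex Tori in $S^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\la}{\lambda}
\newcommand{\ce}{\mathcal E}
\newcommand{\co}{\mathcal O}
\newcommand{\ck}{\mathcal K}
\newcommand{\cz}{\mathcal Z}
\DeclareMathOperator{\Ad}{Ad}
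\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\maketitle

We determine exactly which curves are the spectral curves of
non-isotropic almost-complex tori in $S^6$, and prove that the tori
with given lattice and spectral data form a compact connected set. The
expected period conditions turn out not to be sufficient: there is one
further obstruction, of order two. We also find the moduli space of
spectral curves of each degree and the dimension of every isospectral
set. No genericity is assumed.

\section{introduction}

Multiplication of imaginary octonions makes $S^6$ an almost-complex
manifold with symmetry group $G_2$. An immersed Riemann surface is
\emph{almost-complex} when the differential of the immersion is complex
linear, and these surfaces are the links of associative cones in
$\R^7$. Each is either isotropic or superconformal \cite{BVW}. The
isotropic ones are described by Bryant's twistor construction
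\cite{Br}. The non-isotropic tori solve the affine Toda equations of
$G_2$ and have polynomial Killing fields \cite{BPW}; see \cite{KTW} for
those with a circle symmetry.

Harmonic tori in $S^3$ and in $\C\P^n$ have been described by spectral
data \cite{Hi90,Mc95}, and so have minimal Legendrian tori in $S^5$
\cite{Mc03,CM}. For $S^6$ the first half of such a description is due
to Carberry and Wang \cite{CW}, who adapted Hitchin's work on $G_2$
Higgs bundles \cite{Hi07}. To a Killing field of degree $6k+1$ they
attach the curve
\begin{equation}\label{curve}
\Sigma_b:\qquad \eta^2\bigl(\eta^2-\tfrac12 b_1(\la)\bigr)^2=b_2(\la).
\end{equation}
Their main theorem says that a generic such curve is smooth of genus
$5(6k+1)$ and depends on $16k+4$ real parameters. In the generic case
they place the eigenline bundles in an intersection of two Prym
varieties. They do not treat singular curves, the recovery of the
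immersion, or the conditions under which it closes up.

We shall settle all three. Theorem~\ref{moduli} shows that the curves
which occur in degree $6k+1$ are those with $b_1^3/54\le b_2\le 0$ on
the unit circle, and says which are smooth. By
Theorem~\ref{isospectral}, the immersions of the plane with any one of
these curves form a compact connected set, whose dimension is the
number of zeros of the discriminant in the unit disc. For a smooth
curve the eigenline bundle identifies this set with a real Prym torus.
Its dimension is $12k+2$, which corrects the value $12k+3$ in
\cite{CW}.

Our main result, Theorem~\ref{tori}, concerns tori. It gives necessary
and sufficient conditions on an abstract curve and a lattice for them
to come from an almost-complex torus, and shows that all the tori so
obtained form one compact connected family. The first condition is
integrality of periods, as in \cite{Hi90}. The second forbids the
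holonomy eigenvalues to generate a Klein four-group at a branch point
with monodromy $-1$. In Theorem~\ref{example} we construct a curve of
genus three which satisfies the first condition and violates the
second. The same curve carries isospectral families of tori which the
Prym flows do not generate. We do not decide whether the spectral
curves of tori are countable in number, or whether \eqref{curve} can be
smooth for a torus when $k\ge1$.

Several ideas are borrowed. The isospectral action and its orbits were
studied for the sinh-Gordon equation in \cite{HKS}. Our reduction to
germs at the zeros of the discriminant is a real version of Ng\^o's
product formula \cite{Ng}, and the local density and connectedness
statements are modelled on results for affine Springer fibres
\cite{KL,Ng}. Conditions at the ramification points of a Weyl group
cover go back to \cite{DG}, and the existence part of
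Theorem~\ref{moduli} is in the spirit of self-adjoint determinantal
representations \cite{Vi}.

\section{loop group formulation}

Let $G=G_2$ act on $\C^7$, let $T$ be a maximal torus fixing
$e_1\in S^6$, and let $W$ be the Weyl group. For $g\in G^\C$ we write
$g^*=\bar g^{-1}$. The basic invariants $\chi=(p_1,p_2)$ of $\g^\C$ are
given by
\[
\det(\eta-x)=\eta\bigl\{\eta^2(\eta^2-\tfrac12p_1(x))^2-p_2(x)\bigr\}.
\]
Let $C_\zeta\in T^\C$ act by $\zeta^j$ on the root spaces of height
$j$, and put $\epsilon=e^{\pi i/3}$ and $\tau=\Ad_{C_\epsilon}$. The
fixed group of $\tau$ is $T^\C$, and we denote its
$\epsilon^j$-eigenspace by $\g_j$. The space $\g_{-1}$ is a sum of
three root spaces. An element of it is \emph{cyclic} if all three
components are non-zero, or equivalently if $p_2\neq0$. Cyclic elements
have seven distinct eigenvalues, and $T^\C$ acts simply transitively on
those with a given value of $p_2$ \cite{Ko59}.

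Put $\la=\zeta^6$, $D=\{|\la|<1\}$ and $D^*=D\setminus\{0\}$. Maps from
subsets of the $\la$-sphere to $G^\C$ or $\g^\C$ will be
\emph{twisted}: they are functions of $\zeta$ with
$g(\epsilon\zeta)=\tau g(\zeta)$. Over $\C^*$ the substitution
$g\mapsto C_\zeta^{-1}gC_\zeta$ turns these into ordinary functions of
$\la$ and respects reality on the unit circle, and we use it without
comment. Since heights are at most five, a twisted $G^\C$-valued map
which is holomorphic at $0$ remains so on untwisting, and an ordinary
one with value $1$ at $0$ remains holomorphic on twisting.

We use the Iwasawa decomposition \cite[Chapter 8]{PS}. Each real
analytic loop in $G^\C$ is uniquely a product $ug$, where $u$ is a loop
in $G$ and $g$ is holomorphic near $\bar D$ with $g(0)\in\exp i\ft$.
The factors depend smoothly on the loop.

Fix $k\ge0$ and $d=6k+1$, and let
\[
\Lambda_k=\Bigl\{A=\sum_{|j|\le d}A_j\zeta^j:\ A_j\in\g_j,\
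A_{-j}=\bar A_j,\ A_{-d}\text{ cyclic}\Bigr\}.
\]
For $A\in\Lambda_k$ and $z\in\C$ take the Iwasawa decomposition
\begin{equation}\label{symes}
\exp(\bar z\la^kA)=F(z)g(z),
\end{equation}
and set $A(z)=\Ad_{g(z)}A=\Ad_{F(z)^{-1}}A$. Then, as in \cite{BP},
$dA(z)=[A(z),\varphi]$ with
\[
\varphi=F^{-1}dF=(\tfrac12A_{d-1}+\zeta A_d)\,dz
+(\tfrac12A_{1-d}+\zeta^{-1}A_{-d})\,d\bar z .
\]
Writing $F_1$ for the value of $F$ at $\zeta=1$, the map $f_A=F_1e_1$
is a non-isotropic almost-complex immersion $\C\to S^6$, and it
determines its primitive lift $F_1T$. Every non-isotropic
almost-complex immersion of a torus $\C/\Gamma$ is congruent to some
$f_A$ \cite{BPW}; see also \cite{CT,CW}. Congruence always means
composition with an element of $G_2$, and $\Gamma$ need not be the full
period lattice.

\begin{lemma}\label{unique}
Let $A,A'\in\Lambda_k$ have $\chi(A)=\chi(A')$, and let $h\in G$. Then
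$f_{A'}=hf_A$ if and only if $h\in T$ and $A'=\Ad_hA$.
\end{lemma}

\begin{proof}
Sufficiency is clear. If $f_{A'}=hf_A$ then $F_1'=hF_1s$ with
$s:\C\to T$ and $s(0)=h^{-1}$. Comparing components, $s$ gauges
$\varphi$ to $\varphi'$ for every $\zeta$. So
$B=A'(z)-\Ad_{s^{-1}}A(z)$ satisfies $dB=[B,\varphi']$ and $B_{-d}=0$.
Suppose that $B_m$ is its lowest non-zero coefficient. The term in
$\zeta^{m-1}d\bar z$ shows that $B_m$ commutes with $A'_{-d}$, and
equality of the invariants gives $d\chi_{A'_{-d}}(B_m)=0$. This is
impossible, since $d\chi$ is injective on the centraliser of a regular
semisimple element.
\end{proof}

Thus the \emph{isospectral set} $I(b)=\{A\in\Lambda_k:\chi(A)=b\}/T$ is
the set of congruence classes of immersions with spectral curve
$\Sigma_b$. It is compact and semialgebraic, because $b_1$ determines
the norm of $A$ on the unit circle.

\section{Spectral curves and local types}

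For $b=(b_1,b_2)$ put $b_3=\frac12b_1^3-27b_2$ and $\Delta=b_2b_3$.
When $b=\chi(x)$, the numbers $b_2$ and $b_3$ are the products of the
squares of the short and the long positive roots of $x$. The seven
eigenvalues are distinct exactly when $\Delta\ne0$. Let $B_k$ be the
set of pairs of Laurent polynomials, real on the unit circle, such that
$b_1$ has a pole of order at most $2k$ at $0$, $b_2$ has a pole of
order exactly $d$ at $0$, and
\begin{equation}\label{ineq}
\tfrac1{54}b_1^3\le b_2\le0\qquad\text{for }|\la|=1 .
\end{equation}
By the discriminant test for the cubics
$\eta^3-\frac12b_1\eta\pm\sqrt{b_2}$, condition \eqref{ineq} says that
the roots of \eqref{curve} are imaginary on the unit circle. Hence
$\chi(\Lambda_k)\subset B_k$.

Fix $b\in B_k$. The six branches of $\eta$ are permuted cyclically
around $\la=0$. So the curve \eqref{curve} over $\C^*$ is irreducible,
and we complete it by smooth points $P_0$ and $P_\infty$. Let $S$ be
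its normalisation. It carries the involutions
\[
\sigma(\la,\eta)=(\la,-\eta),\qquad
\kappa(\la,\eta)=(\bar\la^{-1},-\bar\eta),
\]
the quotient map $\pi_1:S\to C_1=S/\sigma$, and a triple cover $\pi_2$
onto the Riemann surface $C_2$ of $\sqrt{b_2}=\eta(\eta^2-b_1/2)$. A
function $y$ on a union of fibres of $\la$ is \emph{balanced} if
$\sigma^*y=-y$ and $\pi_{2*}y=0$. A \emph{balanced unit} is a
holomorphic function $\phi$ with $\phi\,\sigma^*\phi=1$ and
$\Nm_{\pi_2}\phi=1$. Such a unit equals $1$ at $P_0$ if it is defined
there.

Near $a\in\C^*$ write $t=\la-a$, and label the sheets by the non-zero
weights of $\C^7$, compatibly with $\sigma$ and $\pi_2$. The local
monodromy is then an element $w_a\in W$. A balanced holomorphic germ
$y$ is the same as a bounded convergent Puiseux series
$\hat y(t)\in\ft^\C$ with monodromy $w_a$. Likewise a balanced unit is
a series $\hat\phi(t)\in T^\C$, and $\hat\phi(0)$ lies in the fixed
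group $(T^\C)^{w_a}$. This group is a torus if $w_a$ is trivial or a
reflection, since each reflection permutes a basis of the hexagonal
lattice. For rotations of order $6$, $3$ and $2$ it is trivial, $\Z_3$
and $\Z_2\times\Z_2$ respectively.

A \emph{field} on an open set $U\subset\C$ is a $\g^\C$-valued map
$\xi$ with $\zeta^d\xi$ holomorphic and $\chi(\xi)=b$. For balanced
$y$, let $y^\xi\in\g^\C$ act by $y$ on the eigenlines of $\xi$ and by
$0$ on its kernel. For a balanced unit define $\phi^\xi\in G^\C$ in the
same way, acting by $1$ on the kernel. On a punctured neighbourhood of
$a$ we have $\xi=\Ad_\Phi\hat\eta$ for a multivalued holomorphic
$\Phi$, and then $y^\xi=\Ad_\Phi\hat y$. If $y$ is holomorphic, $y^\xi$
can have poles only at the zeros of $\Delta$.

Let $\fz_\xi$ and $\cz_\xi$ be the sheaves of holomorphic $\g^\C$- and
$G^\C$-valued maps commuting with $\xi$, and let $\ck_\xi$ be the
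kernel of $\exp:\fz_\xi\to\cz_\xi$. Their sections are all of the form
$y^\xi$ or $\phi^\xi$.

\begin{definition}
The \emph{local type} of $\xi$ at $a\in\C^*$ is its germ, up to
conjugation by holomorphic $G^\C$-valued germs. It is \emph{regular} if
$\xi(a)$ has a two-dimensional centraliser, and \emph{maximal} if
$y^\xi$ is holomorphic for every balanced holomorphic germ $y$.
\end{definition}

Kostant \cite{Ko63} constructed a polynomial section $s$ of $\chi$,
satisfying $s(c^2x_1,c^6x_2)=c\Ad_{C_c}s(x_1,x_2)$, for which
$(g,x)\mapsto\Ad_gs(x)$ is a submersion onto the regular elements. So
there is exactly one regular type at each point, and there is no other
type where $\Delta\ne0$. Moreover
\begin{equation}\label{kostant}
\xi_0=\Ad_{C_\zeta^d}s(b)=\zeta^{-d}s(\zeta^{2d}b_1,\zeta^{6d}b_2)
\end{equation}
is a field on $\C$.

\begin{lemma}\label{circle}
The curve $S$ is unbranched over the unit circle. At each point of that
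circle, every $A\in\Lambda_k$ with $\chi(A)=b$ is maximal and conjugate
to $\hat\eta$.
\end{lemma}

\begin{proof}
Near $e^{i\theta_0}$ each branch of $\eta$ is a Puiseux series in
$\theta-\theta_0$. It is imaginary for both signs of $\theta-\theta_0$,
which excludes fractional exponents. The eigenprojections of $A$ are
therefore meromorphic. They are orthogonal on the circle, hence bounded
there, hence holomorphic, as in Rellich's theorem. Take $\hat y$
constant and regular. Then $y^A$ is a holomorphic curve in the
conjugacy class of $\hat y$, and a local lift to $G^\C$ conjugates $A$
to $\hat\eta$.
\end{proof}

\begin{lemma}\label{global}
Let $U$ be a disc about $0$, or an annulus or punctured disc in $\C^*$.
Two fields on $U$ with the same local types are conjugate by a
holomorphic map $U\to G^\C$.
\end{lemma}

\begin{proof}
Suppose first that $0\in U$. After conjugating by $T^\C$, the two
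fields have the same leading coefficient $E$. By the implicit function
theorem they are conjugate near $0$ by a unique $\exp x(\zeta)$ with
$x(0)=0$ and $x(\zeta)\in[\g^\C,E]$. Uniqueness makes it twisted.

In all cases, then, the local conjugations form a torsor under
$\cz_\xi$. The sheaf $\cz_\xi/\exp\fz_\xi$ has finite support, and
$H^1(U,\fz_\xi)=0$ as $\fz_\xi$ is coherent. Also $H^2(U,\ck_\xi)=0$,
because $U$ is a non-compact surface and $\ck_\xi$ is locally constant
off a finite set. Hence $H^1(U,\cz_\xi)=0$.
\end{proof}

\begin{lemma}\label{maximal}
Let $Q$ be a subgroup of $(T^\C)^{w_a}$, assumed proper if $w_a=-1$.
There is a maximal germ $\xi$ at $a$ such that $\phi^\xi$ is
holomorphic for every balanced unit with $\hat\phi(0)\in Q$.
\end{lemma}

\begin{proof}
Write $w=w_a$, and let $L'$ be the centraliser of $Q$ and $\ft^w$ in
$G^\C$. If $w$ is trivial or a reflection, this is the centraliser of a
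torus. Otherwise $\ft^w=0$ and $Q$ is cyclic, so $L'$ is the
centraliser of a semisimple element of a simply connected group. In
either case $L'$ is connected and reductive.

It contains a representative $\dot w$ of $w$ of finite order, so
$c\dot wc^{-1}=\exp 2\pi ix$ for some $c\in L'$ and $x\in i\ft$.
Translating by the coroot lattice, we may assume $|\alpha(x)|\le1$ for
every root $\alpha$. Put $\Phi=t^{-x}c$. For balanced holomorphic $y$
the map $\Ad_\Phi\hat y$ is single valued. It equals
$\hat y(0)+o(|t|^{-1})$, since $\Phi$ commutes with $\hat y(0)$, and so
it is holomorphic. Take $\xi=\Ad_\Phi\hat\eta$. Finally
$\hat\phi=\hat\phi(0)\exp\hat y$ for some balanced $y$, and $\Phi$
commutes with $Q$.
\end{proof}

\begin{theorem}\label{moduli}
The spectral curves of degree $6k+1$ are precisely the $\Sigma_b$ with
$b\in B_k$. For each such $b$, the local types of $A$ at the zeros of
$\Delta$ in $D^*$ may be prescribed arbitrarily. The curve $\Sigma_b$
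is smooth over $a\in\C^*$ if and only if neither $b_2$ nor $b_3$ has a
multiple zero at $a$. The smooth curves form a dense subset of $B_k$,
which is a connected manifold of dimension $16k+4$.
\end{theorem}

\begin{proof}
By Lemma~\ref{circle}, $\hat\eta$ continues along the unit circle to a
real analytic curve in $\ft$ with
$\hat\eta(\theta+2\pi)=w\hat\eta(\theta)$ for some $w\in W$. Choose
$x\in\g$ so that $\exp(-2\pi x)$ represents $w$. Then
$R=\Ad_{\exp\theta x}\hat\eta(\theta)$ is periodic and $\g$-valued, and
it extends to a field on a thin annulus $\Omega$ about the circle.

Cover a neighbourhood of $\bar D$ by $\Omega$, by small discs about the
zeros of $\Delta$ in $D^*$, and by $D\setminus\Delta^{-1}(0)$. On these
sets take $R$, the prescribed germs, and the field \eqref{kostant}.
There are no triple overlaps, and on the double overlaps the fields are
conjugate by Lemma~\ref{global}. The untwisted conjugations define a
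holomorphic $G^\C$-bundle on a disc, which is trivial by Grauert's
theorem. We normalise the trivialisation to equal $1$ at $\la=0$. This
produces a field $\xi$ near $\bar D$ which has the prescribed types and
equals $\Ad_hR$ on $\Omega$. If $h^{-1}=ug$ is the Iwasawa
decomposition, then
\[
A=\Ad_g\xi=\Ad_{u^{-1}}R
\]
is a field near $\bar D$ which is real on the circle. By reflection it
lies in $\Lambda_k$.

The polynomial defining $\Sigma_b$ can be written as
\[
\eta^2(\eta^2-\tfrac12b_1)^2-b_2
=(\eta^2-\tfrac16b_1)^2(\eta^2-\tfrac23b_1)+\tfrac1{27}b_3 .
\]
At a multiple root over a zero of $b_2$ or $b_3$, its $\la$-derivative
is thus $-b_2'$ or $b_3'/27$ respectively. This gives the smoothness
criterion. In particular the inequalities \eqref{ineq} are strict for a
smooth curve.

The real pairs form a vector space of dimension $(4k+1)+(12k+3)$. The
strict inequalities define an open subset of it. This is connected,
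since it lies over the convex set $\{b_1<0\}$ with convex fibres and
has the section $b_2=b_1^3/108$. It contains
$(b_1-\delta,b_2-\delta^3/108)$ for all $b\in B_k$ and $\delta>0$.
Within it, the vanishing of the leading coefficient of $b_2$ has real
codimension two. A double zero of $b_2$ or $b_3$ at a given point of
$D^*$ is impossible if $k=0$, and otherwise imposes four independent
real conditions. So the set to be removed has codimension at least two.
\end{proof}

\section{Isospectral Sets and the Eigenline Flow}

Let $S_+=\la^{-1}(\bar D)$, and let $V$ be the space of balanced real
analytic functions $\partial S_+\to\R$. For $y\in V$ take the Iwasawa
decomposition $\exp y^A=ug$ and set
\[
y\cdot A=\Ad_gA=\Ad_{u^{-1}}A .
\]
Since $\exp(y'+y)^A=u\exp(y'^{\,y\cdot A})\,g$, this is an action of
$V$, and it descends to $I(b)$. By \eqref{symes},
$A(z)=\operatorname{Re}(\bar z\la^k\eta)\cdot A$, so translation in the
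plane is a linear flow in each orbit. The sheaf $\fz_A$ is a rank two
vector bundle on $\P^1$, and we put
\[
n(A)=\dim H^1(\P^1,\fz_A),\qquad
m(A)=\sum_{a\in D^*}(2-\rank\ck_{A,a}).
\]

\begin{proposition}\label{orbits}
Two points of $I(b)$ lie in the same orbit if and only if they have the
same local types in $D^*$. The orbit of $A$ is a principal homogeneous
space for $(\R/\Z)^{m(A)}\times\R^{n(A)-m(A)}$. The number $n(A)$ is
the number of zeros in $D^*$ of the determinant of the Killing form on
$\fz_A$.
\end{proposition}

\begin{proof}
The action preserves local types. Conversely, suppose that $A$ and $A'$
have the same types. By Lemmas~\ref{circle} and~\ref{global},
$A'=\Ad_gA$ with $g$ holomorphic near $\bar D$, and modulo $T$ we may
take $g(0)\in\exp i\ft$. Both fields are real on the circle, so there
$g^*g$ commutes with $A$. Thus $g^*g=\exp2y^A$ with $y\in V$. Then
$\exp(y^A)g^{-1}$ is unitary, and $A'=y\cdot A$.

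The same computation shows that the stabiliser of the class of $A$ is
\[
V_A=\{\log|\phi|:\phi^A\in\cz_A(\bar D)\}.
\]
It contains $V_A^0=\{\operatorname{Re}y:y^A\in\fz_A(\bar D)\}$.
Computing cohomology with the two closed hemispheres, we see that
$V/V_A^0$ is a real form of $H^1(\P^1,\fz_A)$.

By the maximum principle a balanced unit on $S_+$ is determined by its
modulus on the boundary. Hence $V_A/V_A^0$ is isomorphic to
$\cz_A(\bar D)/\exp\fz_A(\bar D)$. This group contains
$H^1(\bar D,\ck_A)$, and the quotient embeds in the sum of the stalks
of $\cz_A/\exp\fz_A$. These stalks are torsion groups. Indeed, let
$\phi^A$ be a holomorphic germ. Passing to a power, we may assume that
the Zariski closure of the group generated by $\hat\phi(0)$ is a torus.
Write $\hat\phi=\exp\hat y$ with $\hat y(0)$ in the Lie algebra of that
torus. Weights which agree on $\hat\phi(0)$ then agree on $\hat y(0)$.
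So $y^A$ is obtained by applying a branch of the logarithm to the
matrix $\phi^A$, and it is holomorphic.

The stalk of $\ck_A$ at $0$ vanishes, and so does $H^0(\bar D,\ck_A)$.
By Lemma~\ref{circle}, $\ck_A$ is locally constant along the circle.
Its Euler characteristic therefore gives
$\rank H^1(\bar D,\ck_A)=m(A)$. So $V_A/V_A^0$ is a closed countable
subgroup of $\R^{n(A)}$ of rank $m(A)$, and hence it is discrete and
isomorphic to $\Z^{m(A)}$.

Finally, let the determinant of the Killing form have $n$ zeros in
$D^*$. It has none on the circle, where the form is definite. At $0$
there is a basis of balanced germs with leading terms $\zeta$ and
$\zeta^5$, so the determinant vanishes like $\zeta^{12}=\la^2$. By
symmetry $\deg\fz_A=-n-2$. There are no non-zero global balanced
holomorphic functions, so Riemann--Roch gives $n(A)=n$.
\end{proof}

The next lemma turns deformations of a germ into deformations of an
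immersion.

\begin{lemma}\label{perturb}
Let $A\in\Lambda_k$ with $\chi(A)=b$, and let $\xi_j$ be fields
converging uniformly to $A$ near $a\in D^*$. Then $A$ is a limit of
elements $A^{(j)}\in\Lambda_k$ with $\chi(A^{(j)})=b$, having the type
of $\xi_j$ at $a$ and the types of $A$ elsewhere in $D^*$.
\end{lemma}

\begin{proof}
Let $U$ be a small disc about $a$. Near $\partial U$ the implicit
function theorem gives $\xi_j=\Ad_{h_j}A$ with $h_j\to1$ and
$\log h_j\in[\g^\C,A]$. Take the Birkhoff factorisation
$h_j=h_j^+h_j^-$, where $h_j^+$ is holomorphic on $U$, $h_j^-$ is
holomorphic outside $U$ with $h_j^-(0)=1$, and both tend to $1$. Then
$\Ad_{h_j^-}A$ extends over $U$ as $\Ad_{(h_j^+)^{-1}}\xi_j$. On the
unit circle take the Iwasawa decomposition $(h_j^-)^{-1}=u_jg_j$. The
fields $A^{(j)}=\Ad_{g_jh_j^-}A=\Ad_{u_j^{-1}}A$ are as required.
\end{proof}

\begin{theorem}\label{isospectral}
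Let $b\in B_k$, and let
\[
N=12k+2-\tfrac12\,\#\{\text{zeros of $\Delta$ on the unit circle}\}
\]
be the number of zeros of $\Delta$ in $D^*$, all zeros being counted
with multiplicity. Let $m$ be the number of distinct zeros of $b_2$ in
$D^*$ plus the number of distinct zeros of $b_3$ there. Then $I(b)$ is
compact, connected and of pure dimension $N$. It contains a dense open
orbit $(\R/\Z)^m\times\R^{N-m}$. It is a single orbit if and only if
$\Sigma_b$ is smooth over $D^*$.
\end{theorem}

\begin{proof}
The elements which are regular throughout $D^*$ form an open orbit,
which is non-empty by Theorem~\ref{moduli}. For such an $A$ the
gradients $\nabla p_1(A)$ and $\nabla p_2(A)$ are a basis of $\fz_A$
over $D^*$ \cite{Ko63}. Their Gram determinant is a constant multiple
of $\Delta$, so $n(A)=N$.

If $b_2$ and $b_3$ both vanish at $a$, then $A(a)$ is regular
nilpotent. It commutes with no non-zero semisimple element, so
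$\ck_{A,a}=0$. If just one of them vanishes, then $\hat\eta(0)$ is a
non-zero multiple of a lattice vector. The map $\Ad_\Phi\hat\eta(0)$ is
holomorphic, being a combination of spectral projections of $A$. Thus
$\ck_{A,a}$ has rank at least one. Rank two would make $A(a)$
semisimple and so not regular. Hence $m(A)=m$.

It remains to prove that this orbit is dense. By Lemma~\ref{perturb} it
suffices to approximate any germ $\xi$ by regular germs, on a fixed
closed disc about a zero $a$ of $\Delta$. Let $\nu$ be the order of the
zero, and consider the map which $\chi$ induces on jets modulo
$t^{2\nu+1}$. Every component of every fibre has dimension at least
$12(2\nu+1)$. The zero fibre is the jet scheme of the nilpotent cone,
which is irreducible of exactly this dimension \cite[Appendix]{Mu}. So
its jets with irregular constant term form a set of smaller dimension.
Such jets form a closed cone. By scaling and the semicontinuity of
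fibre dimension, they have smaller dimension in every fibre.

There are therefore arbitrarily small polynomials $e$ of degree at most
$2\nu$ such that $\xi'=\xi+e$ is regular at $a$ and
$\chi(\xi')\equiv b$ modulo $t^{2\nu+1}$. The Gram matrix $M$ of the
$\nabla p_j(\xi')$ has determinant $t^\nu u$, with $u$ close to a fixed
unit. Put
\[
\xi''=\xi'+c_1\nabla p_1(\xi')+c_2\nabla p_2(\xi'),\qquad
c=t^{\nu+1}\operatorname{adj}(M)\,x .
\]
The equation $\chi(\xi'')=b$ becomes
$ux+t\,O(x^2)=t^{-2\nu-1}(b-\chi(\xi'))$. The right side is uniformly
small, so the contraction principle gives a small holomorphic solution
$x$. As $\xi''(a)=\xi'(a)$, this proves density.

Consequently $I(b)$ is a single orbit exactly when the open orbit is
compact, that is, when $m=N$. By Theorem~\ref{moduli} this means that
$\Sigma_b$ is smooth over $D^*$.
\end{proof}

We now compare the action with the eigenline bundles. Let $P$ be the
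identity component of $\ker\Nm_{\pi_1}\cap\ker\Nm_{\pi_2}$ in the
Jacobian of $S$. Its tangent space is the balanced part of
$H^1(S,\co)$, so the Riemann--Hurwitz formula gives
\begin{equation}\label{prymdim}
\dim P=g(S)-g(C_1)-g(C_2)=\sum_{a\in D^*}\rank(1-w_a).
\end{equation}
Let $P_\R$ be the identity component of
$\{\mathcal L\in P:\overline{\kappa^*\mathcal L}\simeq\mathcal L^{-1}\}$,
which is a real torus of this dimension. Let $\ce_A\subset S\times\C^7$
be the eigenline bundle of the untwisted field $A$.

\begin{theorem}\label{prym}
If $A$ is maximal throughout $D^*$, its orbit is a compact torus, and
$A'\mapsto\ce_{A'}\otimes\ce_A^{-1}$ is a finite covering from this
orbit onto $P_\R$. It is a bijection if no $w_a$ is a rotation of order
two or three. In particular, if $\Sigma_b$ is smooth then it is a
bijection from $I(b)$ onto $P_\R$, and $\dim P=12k+2$.
\end{theorem}

\begin{proof}
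Here $\fz_A$ is the balanced part of $\la_*\co_S$, and $\ck_{A,a}$ has
rank $\dim\ft^{w_a}$. By \eqref{prymdim}, $n(A)=m(A)=\dim P$.

Let $\exp y^A=ug$. Then $g$ identifies $\ce_A$ with $\ce_{y\cdot A}$
over $S_+$, and its reflection does so over $\kappa S_+$. On
$\partial S_+$ the two identifications differ by $g^*g$, which acts as
$e^{2y}$. So $\ce_{y\cdot A}\simeq\ce_A\otimes\mathcal L_y$, where
$\mathcal L_y\in P_\R$ has transition function $e^{2y}$.

Suppose that $\mathcal L_y$ is trivial, so that $e^{2y}=\phi/\phi_-$
for units $\phi$ and $\phi_-$ on the two halves of $S$. Then
$\phi\,\overline{\kappa^*\phi_-}$ is holomorphic on $S_+$ and positive
on its boundary, so it is constant. After rescaling we have
$y=\log|\phi|$. The units $\phi\,\sigma^*\phi$ and $\Nm_{\pi_2}\phi$
have modulus one on the boundary, so they are constants $c_1$ and
$c_2$. Multiplying over all six sheets gives $c_1^3=c_2^2$. Replacing
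$\phi$ by $c_1c_2^{-1}\phi$ therefore makes it balanced.

Locally $\phi^6$ is the exponential of a balanced function. So is
$\phi$ itself if all the groups $(T^\C)^{w_a}$ are connected. By
maximality $6y\in V_A$, and in the connected case $y\in V_A$. Our map
is thus a homomorphism between tori of equal dimension, with finite or
trivial kernel respectively.

If $\Sigma_b$ is smooth then $I(b)$ is one orbit, of dimension $12k+2$.
It is maximal by Lemma~\ref{maximal} and Theorem~\ref{moduli}. Each
non-trivial $w_a$ is a reflection, except at a common zero of $b_2$ and
$b_3$, where it has order six.
\end{proof}

\begin{remark}
For smooth $\Sigma_b$ the three genera in \eqref{prymdim} are $30k+5$,
$12k+2$ and $6k+1$. The last is given as $6k$ in \cite{CW}, which omits
the branch points of $C_2$ over $0$ and $\infty$.
\end{remark}

\section{Spectral data for tori}

A torus has Killing fields of many degrees, so we now discard the
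function $\eta$ and keep only its leading term.

\begin{definition}
A \emph{spectral datum} $(S,\la,v)$ consists of a compact connected
Riemann surface $S$, a map $\la:S\to\P^1$ of degree six, and a non-zero
principal part $v$ of order one at a point $P_0$, such that
\begin{enumerate}
\item $\la^{-1}(0)=\{P_0\}$, and the monodromy group of $\la$ lies in
the symmetry group of a hexagon;
\item there is an antiholomorphic involution $\kappa$ which covers
$\la\mapsto\bar\la^{-1}$ and fixes every point over the unit circle.
\end{enumerate}
\end{definition}

The hexagon is determined by the monodromy at $0$. Its opposite
vertices define $\sigma$ and its inscribed triangles define $\pi_2$, so
balanced functions and the variety $P$ are defined as before. We put
$P_\infty=\kappa P_0$. Each $b\in B_k$ gives a spectral datum, with $v$
the principal part of $\la^k\eta$.

\begin{lemma}\label{model}
Every spectral datum comes from some $b\in B_k$. One may require $\eta$
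to vanish to any given order over any given finite subset of $D^*$.
\end{lemma}

\begin{proof}
For large $k$, Riemann--Roch gives a function $y$ with a pole only at
$P_0$, such that $\la^ky$ has principal part $v$ and $y$ vanishes to
high order over the given set and its mirror image. Replace $y$ by
$\frac12(y-\sigma^*y)$, and then by $y-\frac13\pi_2^*\pi_{2*}y$. This
makes it balanced. The leading term is unchanged because $d$ is prime
to six. The function $\eta=y-\overline{\kappa^*y}$ is imaginary over
the circle and separates the sheets near $P_0$. Its equation is
\eqref{curve} with $b\in B_k$.
\end{proof}

\begin{remark}
Moving the branch points of a generic $\Sigma_b$ gives a family of
covers $(S,\la)$ of real dimension $24k+4$. By Lemma~\ref{model} and
Theorem~\ref{moduli}, all of them come from almost-complex planes.
Those which come from $B_k$ depend on at most $16k+3$ parameters, since
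$\eta$ may be rescaled. The rest have only singular models
\eqref{curve}. Smoothness is thus generic for fixed degree but not for
fixed genus.
\end{remark}

For $\gamma\in\C$, let $\Theta_\gamma$ be the unique meromorphic
differential on $S$ with imaginary periods whose only poles are at
$P_0$ and $P_\infty$, with principal parts $\bar\gamma\,dv$ and
$-\gamma\,d\overline{\kappa^*v}$. By uniqueness,
\[
\sigma^*\Theta_\gamma=\overline{\kappa^*\Theta_\gamma}=-\Theta_\gamma,
\qquad \pi_{2*}\Theta_\gamma=0 .
\]
The first condition on a lattice $\Gamma\subset\C$ is the following.
\begin{itemize}
\item[(P)] For all $\gamma\in\Gamma$, the integral of $\Theta_\gamma$
along every path with endpoints in $\la^{-1}(1)$ lies in $2\pi i\Z$.
\end{itemize}
When it holds, put $\mu_\gamma=\exp\int\Theta_\gamma$, integrating from
a point of $\la^{-1}(1)$. This is a balanced unit on
$S\setminus\{P_0,P_\infty\}$. It has modulus one over the unit circle
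and equals $1$ over $\la=1$. At a fixed point of $\sigma$ it equals
$\pm1$. The second condition is
\begin{itemize}
\item[(K)] Every fibre over $D^*$ which consists of three fixed points
of $\sigma$ contains a point at which $\mu_\gamma=1$ for all
$\gamma\in\Gamma$.
\end{itemize}
These fibres are those with $w_a=-1$. The product of the three values
of $\mu_\gamma$ is $1$, so (K) says that the elements
$\hat\mu_\gamma(0)$ form a proper subgroup of
$(T^\C)^{w_a}=\Z_2\times\Z_2$. We call a germ $\xi$ \emph{admissible}
if $\mu_\gamma^\xi$ is holomorphic for every $\gamma\in\Gamma$. This
depends only on its local type.

\begin{lemma}\label{closing}
The immersion $f_A$ is $\Gamma$-periodic if and only if \textup{(P)}
holds and $A$ is admissible at every point of $D^*$. In that case
$F(\gamma)=\mu_\gamma^A$ for $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
From \eqref{symes}, $f_{A(\gamma)}(z)=F_1(\gamma)^{-1}f_A(z+\gamma)$.
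If $\gamma$ is a period, Lemma~\ref{unique} shows that
$h=F_1(\gamma)^{-1}$ lies in $T$ and that $A(\gamma)=\Ad_hA$. But
$A(\gamma)=\Ad_{g(\gamma)}A$, and $T^\C$ acts freely on cyclic
elements. So $h=g(\gamma)|_{\zeta=0}\in\exp i\ft$, and hence $h=1$.
Thus $F(\gamma)$ commutes with $A$. It is holomorphic on $\C^*$,
unitary on the circle, and equal to $1$ at $\la=1$. By \eqref{symes}
its eigenvalue has logarithmic derivative $\Theta_\gamma$. This gives
(P) and admissibility.

Conversely, put $H=\mu_\gamma^A$. By admissibility and
Lemma~\ref{circle}, the map $g_\gamma=H^{-1}\exp(\bar\gamma\la^kA)$ is
holomorphic near $\bar D$, and $g_\gamma(0)=1$. Since
\[
\exp\bigl((\bar z+\bar\gamma)\la^kA\bigr)=HF(z)\,g(z)g_\gamma ,
\]
we have $F(z+\gamma)=HF(z)$. Finally $H=1$ at $\la=1$.
\end{proof}

The torus determines its holonomy $F(\gamma)$ up to conjugation by $T$.
For $\gamma\ne0$ the function $\mu_\gamma$ separates the sheets of $S$,
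and its singularity determines $v$. So the spectral datum of a torus
does not depend on the choice of Killing field.

\begin{theorem}\label{tori}
Let $\Gamma\subset\C$ be a lattice. A spectral datum $(S,\la,v)$ is
that of a non-isotropic almost-complex immersion $\C/\Gamma\to S^6$ if
and only if it satisfies \textup{(P)} and \textup{(K)}. The congruence
classes of all such immersions with this datum then form a compact
connected set. This set contains a torus of dimension
$g(S)-g(C_1)-g(C_2)$, on which the eigenline bundle gives a finite
covering of a translate of $P_\R$.
\end{theorem}

We first treat the local problem. Assume (P), and fix $b$, a point
$a\in D^*$ and a basis $\gamma_1,\gamma_2$ of $\Gamma$. Let $L$ be the
identity component of the centraliser in $G^\C$ of the triple
\[
\mathbf s=\bigl(\hat\eta(0),\hat\mu_{\gamma_1}(0),
\hat\mu_{\gamma_2}(0)\bigr).
\]
It is reductive with maximal torus $T^\C$, and its roots are those
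which are trivial on $\mathbf s$.

\begin{lemma}\label{local}
\begin{enumerate}
\item Every admissible germ is conjugate to one of the form
$\Ad_\Phi\hat\eta$ with $\Phi$ valued in $L$. If there is an admissible
germ, then $w_a$ lies in the Weyl group of $L$.
\item Any two admissible types lie in a family of admissible types
which is parametrised by a connected projective variety. Locally on
that variety, the family is represented by fields varying continuously
on a fixed disc.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\xi=\Ad_\Phi\hat\eta$ be admissible and put
$H_j=\mu^\xi_{\gamma_j}$. The triple $\Ad_\Phi\mathbf s$ is obtained
from the matrices $\xi,H_1,H_2$ by applying functions which are locally
constant near their spectra. It is therefore holomorphic at $t=0$. The
conjugacy class of $\mathbf s$ is closed, since its stabiliser contains
a maximal torus. So $\Ad_\Phi\mathbf s$ is a holomorphic curve in this
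class, and after a holomorphic conjugation it is constantly equal to
$\mathbf s$. Then $\Phi$ centralises $\mathbf s$, and a further
constant conjugation puts $\Phi$ in $L$. The element
$\Phi(e^{2\pi i}t)^{-1}\Phi(t)$ of $L$ represents $w_a$.

(2) Put two admissible germs $\xi,\xi'$ in this form, and let
$K=\C((t))$. The triples $(\xi,H_1,H_2)$ and $(\xi',H_1',H_2')$ are
conjugate under $L$ over the algebraic closure of $K$, and the
centraliser of the first is a maximal torus $T_\xi$. Tori over $K$ have
trivial $H^1$ \cite[Chapter III]{Se}. So $\Ad_{g^{-1}}$ carries the
first triple to the second for some $g\in L(K)$.

The components of the loop group of a connected reductive group over
$K$ are given, functorially, by the Galois coinvariants of its
fundamental group \cite[Theorem 0.1]{PR}. The cocharacter lattice of
$T_\xi$ maps onto $\pi_1(L)$. Multiplying $g$ on the left by an element
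of $T_\xi(K)$, we may therefore assume that it lies in the identity
component. Then the class of $g$ and the base point of the affine
Grassmannian $L(K)/L(\C[[t]])$ lie in one Schubert variety $Z$. This is
a connected projective variety on which $L(\C[[t]])$ acts through a
group of jets.

The three elements
\[
\xi-\hat\eta(0),\qquad
\log\bigl(\hat\mu_{\gamma_1}(0)^{-1}H_1\bigr),\qquad
\log\bigl(\hat\mu_{\gamma_2}(0)^{-1}H_2\bigr)
\]
commute and are nilpotent at $t=0$. They generate three commuting
algebraic actions of the additive group on $Z$. The fixed set of such
an action on a connected complete variety is connected \cite{Ho}.
Applying this three times, the common fixed set $Z_0$ is connected.

Locally on $Z$ we may choose representatives $h\in L(\C[t,t^{-1}])$
which have bounded degree and vary continuously. Since $\mathbf s$ is
central in $L$, the class of $h$ lies in $Z_0$ exactly when
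$\Ad_{h^{-1}}\xi$ is holomorphic and admissible. So $Z_0$ contains the
base point and the class of $g$. The germ at the latter is formally
conjugate to $\xi'$, and hence holomorphically conjugate to it by
Artin's approximation theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tori}]
Condition (P) is necessary by Lemma~\ref{closing}. Suppose that (K)
fails at $a$. No root of $G_2$ is divisible by two in the weight
lattice, so none is trivial on all elements of order two in $T$. Hence
$L=T^\C$, while $w_a=-1$. By Lemma~\ref{local}(1) there is no
admissible germ. So (K) is necessary.

Assume now (P) and (K). We begin by finding one curve $\Sigma_b$ which
serves for all the tori with the given datum. Over each $a\in\C^*$
there are seven characters of $\Gamma$: the trivial one, and
$\gamma\mapsto\mu_\gamma(p)$ for $p\in\la^{-1}(a)$, counted with
multiplicity. Let $\mathcal R$ be the set of $a\in D^*$ at which they
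are not distinct. Near $P_0$ we have $\log\mu_\gamma=\bar\gamma v+O(1)$.
The values of $v$ on the six sheets are large there, and so are their
differences. The real parts of $\bar\gamma_1c$ and $\bar\gamma_2c$
cannot both stay bounded as $c\to\infty$. So $\mathcal R$ avoids a
neighbourhood of $0$. The coincidences form an analytic subset of
$\C^*$, and hence $\mathcal R$ is finite. By Lemma~\ref{model}, choose
$\eta$ vanishing to high order over $\mathcal R$, and let $b\in B_k$ be
the resulting pair.

Let $f_{A'}$, with $A'\in\Lambda_{k'}$, be any $\Gamma$-periodic
immersion with our datum, and let $F'$ be its frame. Put
$A=\eta^{A'}$. On $D^*\setminus\mathcal R$ the joint eigenprojections
of the holonomies $F'(\gamma)$ are holomorphic of rank one, so $A$ is
holomorphic. Near $\mathcal R$, Lagrange interpolation expresses $A$ as
a polynomial in $F'(\gamma_1)$. Its coefficients are bounded once
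$\eta$ vanishes to an order depending only on $\mu_{\gamma_1}$. On the
circle $A$ is holomorphic and real, by Lemma~\ref{circle}. Thus
$A\in\Lambda_k$ and $\chi(A)=b$. The difference $\la^kA-\la^{k'}A'$
commutes with $A$, is holomorphic on $\bar D$ and vanishes at $0$. By
\eqref{symes}, $f_A=f_{A'}$.

The classes in question therefore form the closed subset
$I_\Gamma\subset I(b)$ of $\Gamma$-periodic immersions. By
Lemma~\ref{closing} and Proposition~\ref{orbits}, it is the union of
the orbits whose local types are all admissible. By (K) and
Lemma~\ref{maximal} there is a maximal admissible type at each point.
Theorem~\ref{moduli} realises these types simultaneously, and
Theorem~\ref{prym} shows that the resulting orbit is a torus as stated.

Suppose that $I_\Gamma$ is a disjoint union of non-empty closed sets
$I_1$ and $I_2$. Orbits are connected, so each $I_j$ is a union of
orbits. Changing the local types one at a time, we find an orbit in
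$I_1$ and an orbit in $I_2$ which differ at just one point $a$. Join
their types at $a$ by a connected variety $Z_0$ as in
Lemma~\ref{local}(2), keeping the other types fixed. Each point of
$Z_0$ determines an orbit in $I_\Gamma$. By Lemma~\ref{perturb}, the
set of points whose orbit lies in $I_j$ is closed for $j=1,2$. This
contradicts the connectedness of $Z_0$.
\end{proof}

When the holonomy degenerates as little as possible, the eigenline
bundle is a complete invariant.

\begin{corollary}
Assume \textup{(P)} and \textup{(K)}. Suppose that at each $a\in D^*$
either no root is trivial on all the $\hat\mu_\gamma(0)$, or just one
pair $\pm\alpha$ is and some $e^\alpha(\hat\mu_\gamma)-1$ vanishes to
order $\frac12$ in $t$. Then the eigenline bundle is a bijection from
the congruence classes of tori with this lattice and datum onto a
translate of $P_\R$.
\end{corollary}

\begin{proof}
By Lemma~\ref{local}(1), each $w_a$ is trivial or a reflection. In the
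first case $L=T^\C$, and the only admissible type is $\hat\eta$. In the
second, $L\simeq GL(2,\C)$ and the discriminant of $\mu_\gamma^\xi$ in
$L$ has a simple zero. So this matrix is not scalar at $t=0$, and it is
holomorphically conjugate to its companion matrix. It determines $\xi$,
so again there is one admissible type. Now apply Theorem~\ref{prym}.
\end{proof}

We finish by showing that (K) does not follow from (P), and that the
tori with a given datum need not form a single orbit.

\begin{theorem}\label{example}
There are a spectral datum of genus three and a lattice $\Gamma$ which
satisfy \textup{(P)} but come from no almost-complex immersion of
$\C/\Gamma$. The datum does come from an immersion of $\C/\Gamma'$ for
each of the three sublattices $\Gamma'$ of index two. The immersions of
$\C/2\Gamma$ with this datum form a connected set containing at least
three distinct orbits.
\end{theorem}

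\begin{proof}
For $0<a<1$ let $S$ be the Riemann surface of
\[
u^6=\la\Bigl(\frac{\la-a}{1-a\la}\Bigr)^3,\qquad
\kappa(\la,u)=(\bar\la^{-1},\bar u^{-1}).
\]
It has genus three, and $w_a=-1$. The differential
\[
\omega=\frac{(\la-c)\,d\la}{\la^{7/6}\sqrt{(a-\la)(a^{-1}-\la)}}
\]
is single valued on $S$. It is holomorphic apart from a double pole at
$P_0$, whose principal part we take for $dv$. Choose $c\in(a,a^{-1})$
so that $\int_a^{1/a}\omega=0$. On the upper half plane, let $q$ be the
primitive of $\omega$ which near $0$ is $\la^{-1/6}$ times a real power
series.

Then $q(a)=q(a^{-1})$ is real. The intervals $(0,a)$ and
$(a^{-1},\infty)$ are both mapped into $\R$, the interval $(a,a^{-1})$
into $q(a)+i\R$, and $(-\infty,0)$ into $e^{-\pi i/6}\R$. By Schwarz
reflection, the monodromy of $q$ is generated by $q\mapsto\epsilon q$
and $q\mapsto2q(a)-q$. The map $\la\mapsto\bar\la^{-1}$ preserves the
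half plane and the last two intervals, and it exchanges the first two.
So if $\beta$ is a path in $S$ from a point over $1$ to a point over
$1$ or $a$, then $\int_{\kappa\beta}\omega=\int_\beta\omega$. It
follows that
$\Theta_\gamma=\bar\gamma\omega-\gamma\overline{\kappa^*\omega}$, and
that for such paths
\begin{equation}\label{periods}
\int_\beta\Theta_\gamma
=2i\operatorname{Im}\Bigl(\bar\gamma\int_\beta\omega\Bigr).
\end{equation}

The number $q(1)-q(a)$ is imaginary. It is non-zero, since the
integrand changes sign just once on $(a,a^{-1})$ and has total integral
zero. Its modulus is at most $\pi a^{-7/6}(a^{-1}-a)$, which tends to
$0$ as $a\to1$. On $(0,a)$ we have
\[
\frac{|\la-c|}{\sqrt{(a-\la)(a^{-1}-\la)}}
\le1+\sqrt{\frac{a^{-1}-a}{a-\la}} ,
\]
and $\omega\to-\la^{-7/6}d\la$, so $q(a)\to6$. Hence for $a$ near $1$
\[
\frac{q(1)}{q(a)}=1+\sqrt{-3}\,r(a),
\]
where $r$ is real, continuous and non-zero, and tends to $0$. Being
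non-constant, it takes a value $m/n$ with $m$ and $n$ odd. Fix such an
$a$.

The lattice $\Pi=\frac{2q(a)}n\Z[\epsilon]$ contains $2q(a)$. It also
contains
\[
q(1)=\frac{2q(a)}n\cdot\frac{n+m\sqrt{-3}}2 ,
\]
but it does not contain $q(a)$. Thus all values of $q$ over $1$ lie in
$\Pi$, and none over $a$ does. Let
\[
\Gamma=\{\gamma\in\C:\operatorname{Im}(\bar\gamma\,\Pi)\subset\pi\Z\}.
\]
By \eqref{periods}, (P) holds, and at each point over $a$ some
$\mu_\gamma$ differs from $1$. So (K) fails.

The homomorphism $\gamma\mapsto\hat\mu_\gamma(0)$ at $a$ therefore
identifies $\Gamma/2\Gamma$ with $\Z_2\times\Z_2$. Hence (K) holds for
$2\Gamma$ and for each sublattice of index two, and Theorem~\ref{tori}
applies to these lattices. No immersion with this datum is periodic for
two different sublattices of index two, because together they generate
$\Gamma$. Periodicity is constant along orbits, so we obtain three
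distinct orbits in the connected set $I_{2\Gamma}$.
\end{proof}

\end{document}
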